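# Resonant periodic solutions of the one-dimensional nonlinear Schrödinger equation for all irrational frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We study the completely resonant nonlinear Schrödinger equation on an interval with Dirichlet boundary conditions. Wave packets are known to continue to periodic solutions when the frequency lies in a Cantor set. We prove that every wave packet continues, in uncountably many ways, for every irrational frequency close to the linear one, on the side fixed by the sign of the nonlinearity. No Diophantine or non-degeneracy condition is needed. The solutions have absolutely convergent Fourier series, but need not be smooth. For all nearby frequencies on that side, rational ones included, we also obtain smooth solutions which are periodic up to a phase.*

## 1. Introduction and set-up

This paper concerns small time-periodic solutions of
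$$-iu_t+u_{xx}=\varphi(|u|^2)u,\qquad u(t,0)=u(t,\pi)=0, \tag{1.1}$$
where $\varphi(s)=\Phi s+O(s^2)$ is real analytic near the origin and $\Phi\ne0$. We prescribe the frequency $\omega=1+\varepsilon$, with $\varepsilon\Phi>0$, and write
$$u(t,x)=\sqrt{\varepsilon/\Phi}\;U(\omega t,x),\qquad U(t,x)=\sum_{k=(n,m)\in\mathbb Z^2}U_k\,e^{i(nt+mx)}, \tag{1.2}$$
with $U_k$ real and odd in $m$. Denoting Fourier coefficients by $[\,\cdot\,]_k$, equation (1.1) becomes
$$D(k)U_k=\varepsilon[F(U)]_k,\qquad D(n,m)=\omega n-m^2,\qquad F(U)=\sum_{p\ge1}\varphi_p\varepsilon^{p-1}|U|^{2p}U, \tag{1.3}$$
where $\varphi_1=1$ and $|\varphi_p|\le C^p$.

Let $\mathcal M$ be a set of $N\ge1$ positive integers such that
$$\bar\lambda:=\frac4{4N-1}\sum_{m\in\mathcal M}m^2>\max_{m\in\mathcal M}m^2 .$$
A *wave packet* is a function
$$U^0(t,x)=\sum_{m\in\mathcal M}a_m e^{im^2t}(e^{imx}-e^{-imx}),\qquad a_m=\pm\sqrt{\bar\lambda-m^2}. \tag{1.4}$$
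Wave packets give all the non-zero real solutions of the bifurcation equation $(m^2+a_m^2-4\sum_l a_l^2)a_m=0$; see Ref. [9]. We call the packet *degenerate* if $\bar\lambda$ is the square of an integer. This happens, for instance, for $\mathcal M=\{65,67,69\}$.

Gentile and Procesi [9] proved that for every $N\geq2$ there are non-degenerate packets which continue to analytic solutions of (1.1), provided $\varepsilon$ lies in a Cantor set of density one at the origin. They later treated higher dimensions [10]. Frequencies are excluded in the same way in the other constructions based on small divisor estimates, such as Refs. [3, 6, 8, 11]. The recent results on infinite-dimensional tori [1, 2] do not prescribe the frequencies. Apart from standing waves ($N=1$) and the integrable cubic equation, we know of no continuation result for (1.1) that covers even almost every small $\varepsilon$.

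We show that no irrational frequency has to be excluded. Set $\|U\|=\sum_k|U_k|$ and
$$\delta_1=|\varepsilon|\ \text{ for a non-degenerate packet},\qquad \delta_1=|\varepsilon|^{1/7}\ \text{ for a degenerate one}.$$

**Theorem 1.** *Let $U^0$ be any wave packet. There are $\varepsilon_0,C>0$ such that, for every irrational $\varepsilon$ with $\varepsilon\Phi>0$ and $|\varepsilon|<\varepsilon_0$, equation (1.1) has uncountably many $2\pi/\omega$-periodic solutions (1.2) with*
$$\|U-U^0\|\le C\delta_1 . \tag{1.5}$$
*No two of them are related by a time translation and a constant phase.*

These solutions are continuous and satisfy (1.1) in the sense of distributions. For non-degenerate packets the error in $u$ is $O(|\varepsilon|^{3/2})$, as in Ref. [9], but it is measured in the Wiener norm instead of an analytic one.

The proof starts from a Lyapunov–Schmidt decomposition which puts all the small divisors in the Q equation. Let $\mathcal S$ be the set of $m\ge1$ such that $|D(n,m)|<1/4$ for some integer $n$. This integer $n=n_m$ is unique and positive. Put
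$$k_{\pm m}=(n_m,\pm m),\qquad d_m=D(k_m)/\varepsilon .$$
Define the *propagator* by $g(k)=1/D(k)$ if $|D(k)|\ge1/4$ and $g(k)=0$ otherwise. Write $U=V+W$, with $V=\sum_{m\in\mathcal S}z_me^{in_mt}(e^{imx}-e^{-imx})$. Then (1.3) follows from
$$\text{Q}\quad d_mz_m=[F(V+W)]_{k_m},\qquad\qquad \text{P}\quad W_k=\varepsilon g(k)[F(V+W)]_k . \tag{1.6}$$

The same decomposition gives a statement with no restriction on the arithmetic of $\varepsilon$.

**Theorem 2.** *Let $U^0$ be any wave packet. There are $\varepsilon_0,C,\alpha>0$ such that, for every $\varepsilon$ with $\varepsilon\Phi>0$ and $|\varepsilon|<\varepsilon_0$, equation (1.1) has a solution $\sqrt{\varepsilon/\Phi}\,e^{i\vartheta t}U(\omega t,x)$ with $\vartheta$ real, $|\vartheta|\le5|\varepsilon|\delta_1^2$, and*
$$\sum_k|U_k-U^0_k|\,e^{(|n|+|m|)^\alpha}\le C\delta_1 .$$

Once $\omega$ is fixed, no continuous parameter is left with which to avoid resonances. We create one by adding a *virtual mass* $\mu>0$, which acts like a wave of infinite wave number. We then transfer almost all of this mass to a true, very high mode, chosen by equidistribution. What remains of $\mu$ is used to avoid the next resonances, and the step is repeated.

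Several ingredients come from earlier work. The trees are a simple version of those in Refs. [8, 9]. Adding one mode at a time is the strategy of Pöschel [12], developed in Refs. [1, 2]. Weak solutions with sparse Fourier support were constructed, for equations with external parameters, by Biasco, Massetti and Procesi [4]. The use of concave weights in Lemma 3 is adapted from Bourgain [5]. Subtracting the limit of the self-energy is a form of the Töplitz–Lipschitz idea [7]. Replacing a defect by a fast oscillation is familiar from convex integration.

Throughout, $C$ denotes constants depending only on $\varphi$ and $U^0$, and $|\varepsilon|$ is small in terms of such constants. In particular, neither depends on the step of the iteration.

## 2. Tree expansion and auxiliary equations

For $z$ in a bounded subset of $\ell^1$ the P equation is solved by iteration, and $\|W\|\le C|\varepsilon|$. We substitute the resulting series in the Q equation.

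A *tree* is a planar rooted tree in which each node has $2p+1\geq3$ entering lines, with signs $+,-,\dots,+$. Each end-point carries a momentum $k_{\pm m}$, with $m\in\mathcal S$, and a factor $\pm z_m$. The momentum leaving a node is the signed sum of the momenta entering it.

The four vectors $\pm k_{\pm m}$ are called *legs of mode $m$*. The leg of an end-point is its momentum times the product of the signs on its path to the root. Thus the root momentum is the sum of all the legs. The momentum of any line is, up to sign, the sum of the legs preceding it.

The *value* of a tree with $r$ end-points is the product of $\varepsilon^{(r-5)/2}$, the node factors $\varphi_p$, the end-point factors, and the propagators of the lines joining two nodes. There are at most $C^r$ shapes with $r$ end-points. Hence a bound $C^r$ for each shape is summable thanks to the power of $\varepsilon$, a fact we use without further mention.

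Consider the cubic term. If $k_{m_1}-k_{m_2}+k_{m_3}=k_m$, then $|m_1^2-m_2^2+m_3^2-m^2|<1$. This forces $m_2=m_1$ or $m_2=m_3$. So the Q equation reads
$$\Big(d_m+z_m^2-4\sum_lz_l^2\Big)z_m=\varepsilon R_m,\qquad m\in\mathcal S, \tag{2.1}$$
where $R_m$ is the sum of the values of the trees with $r\ge5$ and root momentum $k_m$.

**The virtual mass.** Let $\lambda$ be a parameter with $|\lambda-\bar\lambda|\le1/2$. Adjoin to $\mathbb Z^2$ two independent formal vectors $\mathbf e,\mathbf e'$. For $\ell=(\ell_1,\ell_2)\in\mathbb Z^2$ set
$$g(\ell+\mathbf e)=g(\ell+\mathbf e')=\frac1{\omega\ell_1+\varepsilon\lambda}\qquad\text{if }\ell_2=0\ne\ell_1, \tag{2.2}$$
and set $g=0$ at all other points outside $\mathbb Z^2$. From now on a tree may also contain one *virtual pair*. This consists of two end-points with momentum $\mathbf e$ and legs $\mathbf e,-\mathbf e$, which together carry the factor $2\mu$. The sum $R_m$ now includes these trees, and it is unchanged when $\mu=0$.

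Let $\rho_m$ be the sum over the trees of $R_m$ with one *marked* end-point of leg $k_m$, whose factor is omitted. Let $\rho_\infty$ be the same sum with $k_m$ replaced by $\mathbf e'$ at the root and at the marked end-point. In both sums the unmarked legs add up to zero, so their trees correspond one to one. Put
$$f_m=R_m-\rho_mz_m,\qquad s_m=\rho_m-\rho_\infty,\qquad \Lambda_m=d_m-\lambda+z_m^2-\varepsilon s_m .$$
A tree with $n_*$ legs equal to $k_m$ appears in $f_m$ with coefficient $1-n_*$. We study the following equations for $\zeta=(z,\mu)$:
$$\Lambda_mz_m=\varepsilon f_m\quad(m\in\mathcal S),\qquad \mu=\frac\lambda4-\sum_lz_l^2-\frac\varepsilon4\rho_\infty . \tag{2.3}$$
They imply
$$\Big(d_m+z_m^2-4\sum_lz_l^2-4\mu\Big)z_m=\varepsilon R_m, \tag{2.4}$$
which is (2.1) when $\mu=0$.

**Weights.** Fix
$$\theta=\tfrac1{40},\qquad\alpha=\tfrac\theta{20},\qquad\tau=\tfrac\alpha{300},\qquad\delta_0=1,$$
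and for $i\ge1$ set $\delta_{i+1}=\delta_i^{6/5}$ and $L_i=(\log 1/\delta_i)^{1/\alpha}$.

At *level* $j\ge0$ we are given modes $y_1,\dots,y_j\in\mathcal S\setminus\mathcal M$. A *word* is an expression
$$\ell^0+\sum_{i\le j}(p_i^+k_{y_i}+p_i^-k_{-y_i}),\qquad \ell^0\in\mathbb Z^2,\quad p_i^\pm\in\mathbb Z .$$
Its *cost* is $|\ell^0_1|+|\ell^0_2|+\sum_i L_i(|p_i^+|+|p_i^-|)$. Let $|\ell|_j$ be the least cost of a word equal to $\ell$. This length is subadditive and even in each coordinate. Set
$$b(\ell)=\exp(-|\ell|_j^\alpha),\qquad b_m=b(k_m).$$
With $Q_\pm(\ell,m)=D(\ell\pm k_m)$ and $Q_0(\ell,m)=\ell_2-m$, define
$$\beta_m=\max_{\ell,\sigma}\frac{b(\ell)^\tau}{\max\{1,|Q_\sigma(\ell,m)|\}} . \tag{2.5}$$
Here and below $\ell\in\mathbb Z^2$ and $\sigma\in\{+,-,0\}$, and *the case $\sigma=+$, $\ell_2=0$ is excluded*.

The modes in $\mathcal M\cup\{y_1,\dots,y_j\}$ are called *excited*, and $\mathcal N$ denotes the rest of $\mathcal S$. We also need the set $\mathcal Q$ of rationals $\nu$ with $|\omega\nu/\varepsilon-\bar\lambda|\le1$. For $\nu\in\mathcal Q$ with denominator $n$, put $\beta_\nu=n^{-2}$ and $\Lambda_\nu=\omega\nu/\varepsilon-\lambda$. Since $\bar\lambda>1$, we have $0<|\nu|\le C|\varepsilon|$, so that
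$$n\ge 1/(C|\varepsilon|). \tag{2.6}$$
For $\nu\in\mathcal N\cup\mathcal Q$ set $\gamma_\nu=|\varepsilon|^{1/3}\beta_\nu^{100}$.

Let $Y_i=\{\ell:|\ell|_{i-1}\le L_i^2\}$, a finite set. We call $y_1,\dots,y_j$ *admissible* if, for each $i$:

- **(a)** whenever at most three legs have their sum in $Y_i$, each of them of mode $y_i$ is the opposite of another one;
- **(b)** $|Q_\sigma(\ell,y_i)|\ge\delta_i^{-2}$ for $\ell\in Y_i$.

**The fixed point problem.** Put $c_m=a_m$ for $m\in\mathcal M$ and $c_{y_i}=\delta_i$. Let $\mathcal I$ be the interval of those $\lambda$ with $|\lambda-\bar\lambda|\le1/2$ and $c_m^2/2\le\lambda-d_m\le2c_m^2$ for all excited $m$. Let $\mathcal B$ be the set of $\zeta$ such that
$$\tfrac12\le z_m/c_m\le2\quad(m\text{ excited}),\qquad|z_m|\le\beta_m^2b_m\quad(m\in\mathcal N),\qquad|\mu|\le C_0,$$
where the constant $C_0$ is fixed in Section 3. This set is complete for the norm
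$$\|\zeta\|_j=\max\Big\{\frac{|\mu|}{C_0},\ \max_{m\in\mathcal M}|z_m|,\ \max_{1\le i\le j}\delta_i^{1-2\theta}|z_{y_i}|,\ \sup_{m\in\mathcal N}\frac{|z_m|}{\beta_m^2b_m}\Big\}.$$
Write $H_m=s_m+f_m/z_m$ and $G_m(\xi)=\xi/\max\{\xi^2,\gamma_m^2\}$. Define a map $\mathcal T_\lambda$ by
$$z_m\mapsto \operatorname{sgn}(c_m)\sqrt{\lambda-d_m+\varepsilon H_m}\quad(m\text{ excited}),\qquad z_m\mapsto\varepsilon G_m(\Lambda_m)f_m\quad(m\in\mathcal N),$$
with $\mu$ sent to the right-hand side of the last equation in (2.3). A fixed point solves (2.3) if $|\Lambda_m|\ge\gamma_m$ for all $m\in\mathcal N$.

Theorem 1 rests on two propositions. The first solves the fixed point problem.

**Proposition 1.** *Let $y_1,\dots,y_j$ be admissible and $\lambda\in\mathcal I$. Then $\mathcal T_\lambda$ maps $\mathcal B$ into itself with Lipschitz constant at most $1/2$. At its fixed point $\zeta(\lambda)$ the following hold.*

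1. *$\|\zeta(\lambda)-\zeta(\lambda')\|_j\le C\delta_j^{-2\theta}|\lambda-\lambda'|$.*
2. *$|\Lambda_m-(d_m-\lambda)|\le C|\varepsilon|(\beta_m+|d_m-\lambda|)$ for $m\in\mathcal N$.*
3. *If $\nu\in\mathcal N\cup\mathcal Q$ and $\beta_\nu,\eta\le2\delta_j^{2\theta}$, the set $\{\lambda\in\mathcal I:|\Lambda_\nu|\le\eta\}$ has diameter at most $4\eta$.*

The second removes the virtual mass. Given $y_1,\dots,y_j$ and $\lambda_0,\dots,\lambda_j$, let $(z^j,\mu_j)$ be the fixed point of level $j$ at $\lambda_j$. Consider the following conditions.

- **(H1)** The modes are admissible and $|\lambda_0-\bar\lambda|\le1/4$. For $1\le i\le j$ one has $|\lambda_{i-1}-d_{y_i}-\delta_i^2|\le\delta_i^2/4$ and $|\lambda_i-\lambda_{i-1}|\le\delta_{i+1}^{2+3\theta}$.
- **(H2)** $|\mu_j-\delta_{j+1}^2|\le\delta_{j+1}^2/10$.
- **(H3)** $|\Lambda_\nu|\ge\gamma_\nu$ for all $\nu\in\mathcal N\cup\mathcal Q$, and $|\Lambda_\nu|\ge\gamma_\nu+\delta_{j+1}^{2+8\theta}$ if $\beta_\nu\ge\delta_{j+1}^{2\theta}$.

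Since $d_m=m^2$ on $\mathcal M$, condition (H1) implies $\lambda_j\in\mathcal I$.

**Proposition 2.** *There is $\lambda_0$ such that (H1)–(H3) hold at level $0$ and*
$$\sum_{m\in\mathcal M}|z^0_m-a_m|+\sum_{m\in\mathcal N}|z_m^0|/b_m\le C\delta_1. \tag{2.7}$$
*Suppose that $\varepsilon$ is irrational and that (H1)–(H3) hold at level $j$. Then for infinitely many $y_{j+1}$ there is $\lambda_{j+1}$ such that they hold at level $j+1$ and*
$$|z^j_{y_{j+1}}|+\sum_{m\ne y_{j+1}}|z^{j+1}_m-z^j_m|\le\delta_{j+2}. \tag{2.8}$$

## 3. Bounds on the trees and proof of Proposition 1

**Lemma 1.** *For each $c>0$, the sum of $\exp(-c\,\mathrm{cost}^\alpha)$ over all words is bounded in terms of $c$ only. Moreover $\sum_{\nu\in\mathcal S\cup\mathcal Q}\beta_\nu^2\le C$.*

*Proof.* Since $L_i\ge2^i$, there are at most $(2R+1)^{2+2\log_2R}$ words of cost at most $R$, for $R\geq1$. This gives the first claim.

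Up to a constant and an error less than $1/4$, $Q_\sigma(\ell,m)$ is an integer polynomial in $m$ of degree one or two. Such a polynomial takes each value at most twice. Hence $\sum_m\max\{1,|Q_\sigma(\ell,m)|\}^{-2}\le C$ uniformly in $\ell$, and $\sum_m\beta_m^2\le C\sum_\ell b(\ell)^{2\tau}\le C$. Finally, $\mathcal Q$ has at most $2n$ elements with denominator $n$. ∎

**Lemma 2.** *If $y_1,\dots,y_j$ are admissible, so are $y_1,\dots,y_j,y$ for all large $y\in\mathcal S$.*

*Proof.* Condition (b) holds because $|Q_\sigma(\ell,y)|\to\infty$ for fixed $\ell$.

For (a), put $k_0=0$ to account for missing legs, and fix the sum $\ell$. If the first components of the legs have the same sign, the legs are bounded. Otherwise, up to a global sign, $k_{m_1}-k_{m_2}-k_{m_3}=\ell$ with $m_i\in\mathbb Z$. Then $m_1=m_2+m_3+\ell_2$, and
$$m_1^2-m_2^2-m_3^2=2(m_2+\ell_2)(m_3+\ell_2)-\ell_2^2$$
is bounded in terms of $\ell$. If $m_2=-\ell_2$, then $m_2$ is bounded and $m_1=m_3$. The case $m_3=-\ell_2$ is symmetric. In the remaining case all three indices are bounded. ∎

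In each tree of $f_m$, $\rho_m$ or $\rho_\infty$ we single out a *distinguished* end-point, with leg $\kappa_0$, as follows.

- For $\rho_m$ and $\rho_\infty$ it is the marked one.
- For a tree of $f_m$ with $n_*\ge2$ it is an end-point with leg $k_m$.
- For a tree of $f_m$ with $n_*=0$, we set aside pairs of opposite legs until none is left, and choose a longest leg among the remaining ones.

Let $w$ be the product of $b(\kappa)$ over all the other non-virtual legs, including those set aside. If $\ell$ is a sum of some of these legs, then $b(\ell)\ge w$. Since $\kappa_0$ is determined by the other legs, Lemma 1 gives, for each shape,
$$\sum w^\alpha\le C^r. \tag{3.1}$$

For a given $i\le j$, call a leg *high* if its length is at least $L_i$, and call a tree *long* if $r\ge L_i$. A sum of at most $L_i$ legs which are not high belongs to $Y_i$. By (a), the legs of mode $y_i$ are high, so that $b_{y_i}=\delta_i$.

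**Lemma 3.** *Let the modes be admissible.*

*(i) For a tree of $f_m$ one has $b(\kappa_0)\le b_mw^{-\alpha}$ and $w^\tau\le\beta_m$.*

*(ii) If an unmarked end-point of a tree of $f_m$, $\rho_m$ or $\rho_\infty$ has mode $y_i$, then $w\le\delta_i^2$.*

*Proof.* (i) If $n_*\ge2$, then $b(\kappa_0)=b_m\ge w$. Also $\beta_m\ge b_m^\tau$, because $Q_0(k_m,m)=0$.

Let $n_*=0$. For $0<\xi_l\le\xi_0$, concavity gives $(\xi_0+\sum\xi_l)^\alpha\le\xi_0^\alpha+\alpha\sum\xi_l^\alpha$. Applied to the lengths of the remaining legs, this is the first bound. Next let $\ell=k_m-\kappa_0\neq0$, so that $b(\ell)\ge w$. If $\kappa_0$ has positive first component, then $\ell_2\neq0$ and $|Q_+(-\ell,m)|<1$. Otherwise $|Q_-(\ell,m)|<1$. In both cases $\beta_m\ge b(\ell)^\tau$.

(ii) For a long tree, $w\le e^{3-r}\le\delta_i^2$. For the other trees it suffices to find two high legs which are not distinguished.

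In a tree of $\rho_m$ or $\rho_\infty$, or when $n_*\ge2$, the non-distinguished legs add up to zero and include one of mode $y_i$. By (a), this cannot be the only high one among them.

If $n_*=0$ and a pair of mode $y_i$ was set aside, we are done. Otherwise consider the remaining legs together with $-k_m$. They add up to zero, contain no opposite pair, and include a leg of mode $y_i$. By (a), at least four of them are high. At least two are left after removing $-k_m$ and $\kappa_0$. ∎

For a function $X$ on $\mathcal B$, let $\langle X\rangle$ be the sum of $\sup|X|$ and its Lipschitz constant.

**Lemma 4.** *For admissible modes and $\lambda\in\mathcal I$,*
$$\langle f_m\rangle+|\partial_\lambda f_m|\le C\beta_m^{300}b_m,\qquad\langle s_m\rangle\le C(\beta_m+|\varepsilon||d_m-\lambda|)\le C,$$
$$\langle\rho_\infty\rangle+|\partial_\lambda\rho_\infty|+|\partial_\lambda s_m|\le C,\qquad |H_{y_i}|\le C\delta_i^2,\qquad\langle H_{y_i}\rangle\le C\delta_i^{2\theta}.$$

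*Proof.* Let $\bar z_m=\sup_{\mathcal B}|z_m|\le Cb_m$. The Lipschitz constant of $z_m$ is at most $C\bar z_m$, with an additional factor $\delta_l^{2\theta-2}$ when $m=y_l$. By Lemma 3(ii), this factor is at most $w^{\theta-1}$ in any tree where $z_{y_l}$ occurs. The product $Z$ of the end-point factors therefore satisfies
$$\begin{aligned}&|Z|\le C^rb_mw^{1-\alpha},&&\langle Z\rangle\le C^rb_mw^{\theta-\alpha}&&\text{for }f_m,\\&|Z|\le C^rw,&&\langle Z\rangle\le C^rw^\theta&&\text{for }\rho_m,\ \rho_\infty.\end{aligned} \tag{3.2}$$
For $f_m$ we also have $w^\alpha\le\beta_m^{300}$ by Lemma 3(i). The propagators and their $\lambda$-derivatives are bounded. Together with (3.1), this proves the bounds on $f_m$, on $\rho_\infty$ and on the derivatives.

To bound $s_m$, we compare the propagators on the path from the marked end-point to the root. Below, $\ell$ is, up to sign, a sum of unmarked non-virtual legs. There are three cases for the momentum of a line.

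- It is $\ell+k_m$ with $\ell_2=0$. Then $D(\ell+k_m)=\omega\ell_1+\varepsilon d_m$, so the propagator differs from $g(\ell+\mathbf e')$ by at most $C|\varepsilon||d_m-\lambda|$. Both vanish if $\ell_1=0$.
- It is any other vector $\ell\pm k_m$. Then $g(\ell\pm\mathbf e')=0$ and $|g(\ell\pm k_m)|\le4/\max\{1,|Q_\pm(\ell,m)|\}$.
- It is $\ell\pm\mathbf e\pm k_m$. Then the propagator in $\rho_\infty$ vanishes, and the one in $\rho_m$ vanishes unless $|\ell_2|=m$.

In each case the difference is at most
$$C|\varepsilon||d_m-\lambda|+\frac{C}{\max\{1,|Q_\sigma(\pm\ell,m)|\}} \tag{3.3}$$
for some allowed $\sigma$ and some sign. The last term is at most $C\beta_mw^{-\tau}$. The bound on $s_m$ now follows from (3.1) and (3.2).

Finally let $m=y_i$. By Lemma 1, the sum of the $\bar z_l$ over the modes with high legs is at most $C\delta_i$. Long trees contribute at most $Ce^{-L_i}\le C\delta_i^3$. Consider the other trees.

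A tree of $f_m$ has at least three high legs. If $n_*=0$, this follows from (a) applied to its high legs together with $-k_m$. If $n_*\ge2$, it follows from the proof of Lemma 3(ii). Hence $|f_m|\le C\delta_i^3$.

In $s_m$, the trees with at least two high unmarked legs contribute at most $C\delta_i^2$. In the others every $\ell$ in (3.3) lies in $Y_i$, because the unmarked legs add up to zero and we may pass to the complementary sum. Then (3.3) is at most $C\delta_i^2$ by (b). Thus $|H_m|\le C\delta_i^2$.

These estimates were obtained term by term. So the trees with no factor $z_{y_l}$, $l>i$, contribute at most $C\delta_i^2\delta_i^{2\theta-2}$ to $\langle H_m\rangle$. In the remaining trees $w\le\delta_{i+1}^2$. By (3.1) and (3.2) they contribute at most $C\delta_{i+1}^{2(\theta-2\alpha)}\le C\delta_i^{2\theta}$. ∎

*Proof of Proposition 1.* On $\mathcal B$ the function $\sum z_l^2$ is bounded and Lipschitz, with constants independent of $j$ and $C_0$, because $\sum_i\delta_i^{2\theta}\le C$. Fix $C_0\ge4(\bar\lambda+\langle\sum z_l^2\rangle)$, uniformly in $j$. For small $\varepsilon$ the $\mu$-component then has the required range and Lipschitz constant.

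For excited $m$, Lemma 4 shows that the radicand lies in $[c_m^2/4,4c_m^2]$. The component has Lipschitz constant at most $C|\varepsilon|\langle H_m\rangle/|c_m|$. After multiplication by its weight in the norm, this is at most $C|\varepsilon|$.

For $m\in\mathcal N$, the function $G_m$ is bounded by $\gamma_m^{-1}$ and has Lipschitz constant $\gamma_m^{-2}$. Hence
$$|\varepsilon G_m(\Lambda_m)f_m|\le C|\varepsilon|^{2/3}\beta_m^{200}b_m,\qquad\langle\varepsilon G_m(\Lambda_m)f_m\rangle\le C|\varepsilon|^{1/3}\beta_m^{100}b_m. \tag{3.4}$$
This proves the contraction property. The same bounds show that $\mathcal T_\lambda$ is Lipschitz in $\lambda$ with constant $C\delta_j^{-2\theta}$, which gives item 1. Item 2 follows from (3.4) and Lemma 4.

Item 3 is trivial for $\nu\in\mathcal Q$. For $m\in\mathcal N$, item 2 gives $|d_m-\lambda|\le C\delta_j^{2\theta}$ on the set in question. Between two points $\lambda,\lambda'$ of this set, $z_m^2-\varepsilon s_m$ varies by at most $C|\varepsilon|^{2/3}|\lambda-\lambda'|$, by item 1, Lemma 4 and (3.4). So $\Lambda_m$ varies by at least $|\lambda-\lambda'|/2$. ∎

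## 4. Insertion of a mode and proof of Theorem 1

We use two classical facts.

- A vector of real polynomials is equidistributed modulo one along the positive integers if every non-trivial integer combination of its entries has an irrational non-constant coefficient (Weyl [14]).
- An integer polynomial which is not a square in $\mathbb Q[y]$ takes square values only on a set of integers of density zero (Hilbert's irreducibility theorem; see Ref. [13], §3.4).

Let $J\subset[\bar\lambda-2,\bar\lambda+2]$ be an interval. The conditions $y\in\mathcal S$, $d_y\in J$ mean that $y^2/\omega\in-\varepsilon J/\omega$ modulo one. For irrational $\varepsilon$ they therefore hold on a set of density $|\varepsilon||J|/\omega$.

In the next two lemmas $\varepsilon$ is irrational and (H1)–(H3) hold at level $j$. We write $\lambda=\lambda_j$, $\zeta=(z,\mu)=(z^j,\mu_j)$, $\delta=\delta_{j+1}$ and $L=L_{j+1}$. Primes denote objects of level $j+1$ with $y_{j+1}=y$. Note that $b'\ge b$ and $\beta'_m\ge\beta_m$.

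The first lemma says that the resonances created by $y$ can be avoided.

**Lemma 5.** *(i) For each fixed $m$, one has $\beta'_m=\beta_m$ for all large $y$.*

*(ii) Let $J\subset[\lambda-2\delta^2,\lambda]$ be an interval of positive length. There are infinitely many $y\in\mathcal S$ with $d_y\in J$ such that $|d_m-\lambda|\ge\beta'_m$ for every $m\in\mathcal S\setminus\{y\}$ with $\beta_m'>\beta_m$ and $\beta'_m\ge\delta^{2\theta}$.*

*Proof.* Suppose that $\beta'_m>\beta_m$. The maximum defining $\beta'_m$ is then attained at some $\sigma$ and some
$$\ell=\ell^0+p^+k_y+p^-k_{-y},\qquad |\ell|_{j+1}=R:=|\ell^0|_j+L(|p^+|+|p^-|),\qquad (p^+,p^-)\neq0 .$$
In particular $R\ge L$ and $\beta'_m\le\delta^\tau$. Put $p=p^++p^-$, $q=p^+-p^-$ and $l=\ell_2^0$. Define
$$P(y,m)=py^2+\sigma m^2-(qy+l+\sigma m)^2,\qquad h_0=\omega\ell^0_1\qquad(\sigma=\pm),$$
and $P(y,m)=qy+l-m$, $h_0=0$ for $\sigma=0$. The polynomial $P$ has degree one or two in $m$. The integer $h=P(y,m)$ satisfies $|Q_\sigma(\ell,m)-h-h_0|\le|p|+1$. Therefore
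$$\beta'_m\le B:=\frac{CR\,e^{-\tau R^\alpha}}{1+|h+h_0|}.$$
We call $(\ell^0,p^+,p^-,\sigma,h)$ the *type* of $m$. The number $B$ depends on the type but not on $y$, and only finitely many types have $B$ above a given positive bound. By Lemma 1,
$$\sum_{\text{types with }B\ge\delta^{2\theta}}B\le C\delta^{\tau/2}\log(1/\delta)<\tfrac18, \tag{4.1}$$
and these types have $R\le CL$.

We claim that $P(\cdot,m)$ is not constant. If it were, and $\sigma=\pm$, then $p=q^2\ne0$ and $|l|=m$, so that $\beta_m\ge b(\ell^0)^\tau\ge\beta'_m$. If it were, and $\sigma=0$, then $q=0$ and $Q_0(\ell,m)=Q_0(\ell^0,m)$, so that again $\beta_m\ge\beta'_m$. This proves the claim.

For fixed $m$, only the finitely many types with $B>\beta_m$ can occur. By the claim, each occurs for at most two values of $y$. This proves (i).

For (ii), fix a type in (4.1). For $y$ outside a set of density zero, every integer solution of $P(y,m)=h$ has the form $m=\pi(y)$, where $\pi$ is one of the at most two roots of $P-h$ in $\mathbb Q[y]$. In degree two this follows from Hilbert's theorem applied to the discriminant. In degree one it holds because an element of $\mathbb Q(y)\setminus\mathbb Q[y]$ takes integer values at only finitely many integers.

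Constant roots are excluded by the claim, and $\pi(y)=y$ is excluded by assumption. Two cases remain.

*Case 1: $\pi(y)=uy/v$, with $u\ne v$ coprime positive integers.* The leading coefficient of the identity $P(y,\pi(y))=h$ shows that $u,v\le CL^2$. From $v^2m^2=u^2y^2$ we get $v^2d_m-u^2d_y\in(\omega/\varepsilon)\mathbb Z$. If $|d_m-\lambda|<\beta'_m$, there is therefore a rational $\nu$, with denominator $n\le CL^4$, such that
$$|\omega\nu/\varepsilon-\lambda|\le CL^4\delta^\tau .$$
Then $\nu\in\mathcal Q$. By (H3) and (2.6), the left-hand side is at least $n^{-201}/C$. Since $L$ is a power of $\log(1/\delta)$, this is impossible for small $\delta$.

*Case 2: $\pi$ is neither constant nor proportional to $y$.* Then $1,y^2,\pi(y)^2$ are linearly independent, so $(y^2/\omega,\pi(y)^2/\omega)$ is equidistributed. Among the $y$ with $d_y\in J$, those with $\pi(y)\in\mathcal S$ and $|d_{\pi(y)}-\lambda|\le B$ have relative upper density at most $2B$.

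Summing over roots and types and using (4.1), we discard at most half of the $y$ with $d_y\in J$, in density. ∎

We now transfer the virtual mass. Put $\tilde\mu=\delta_{j+2}^2=\delta^{2.4}$ and $A=\sqrt{\mu-\tilde\mu}$. Let $\tilde\zeta$ be obtained from $\zeta$ by replacing $z_y$ with $A$ and $\mu$ with $\tilde\mu$. By (H2), $\tilde\zeta\in\mathcal B'$.

**Lemma 6.** *There is an interval $J$ of positive length, whose points $d$ satisfy $|\lambda-d-\delta^2|\le\delta^2/4$, such that for all large $y\in\mathcal S$ with $d_y\in J$,*
$$\|\zeta'(\lambda)-\tilde\zeta\|_{j+1}\le\delta^{2.8}.$$
*Moreover, for each fixed $m$ one has $|\Lambda_m(\tilde\zeta)-\Lambda_m(\zeta)|\le\delta^{2.8}$ for all large such $y$.*

*Proof.* Let $y\to\infty$ with $d_y\in J_0=[\lambda-2\delta^2,\lambda-\delta^2/2]$. Then $\lambda\in\mathcal I'$, and by Lemma 2 the results of Section 3 apply at level $j+1$. Call an end-point *new* if its factor is $\pm A$, and *old* if its factor is, up to sign, a component of $z$.

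*Reduction to finitely many trees.* For $l\in\mathcal N$ we have $|z_l|\le\beta_l^2b'_l$, and $\beta_l\to0$ as $l\to\infty$. Consider the trees which have $r>M$ or an old end-point of mode greater than $M$. By (3.1) and (3.2), they contribute at most $\eta_M(\beta_m')^{300}b_m'$ to $f_m$, and at most $\eta_M$ to $\rho_m$, $\rho_\infty$ and $R_y$. This holds at $\zeta$ and at $\tilde\zeta$, with $\eta_M\to0$ as $M\to\infty$, uniformly in $y$ and $m$.

We may therefore fix the shape, the old legs and the signs of the new legs, and take the limit $y\to\infty$ term by term. Each momentum then has the form $\ell+(pn_y,qy)$, where $\ell$ is fixed and $|p|$ is at most the number of new end-points. For $\ell\in\mathbb Z^2$,
$$D(\ell+(pn_y,qy))=(p-q^2)y^2-2q\ell_2y+O(1). \tag{4.2}$$
Let $|p|\le3$ and $(p,q)\ne0$. Then (4.2) diverges unless $p=1$, $q=\pm1$ and $\ell_2=0$. In that case the propagator equals $g(\ell+\mathbf e)$ with $\lambda$ replaced by $d_y$. In all other cases it tends to zero, and this is also true if $\ell$ contains a formal vector.

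*The sums $f_m$ for $m\ne y$, $\rho_m$ for fixed $m$, and $\rho_\infty$.* Trees with at least four new end-points have $w\le\delta^3$. Trees with a virtual pair and a new end-point have a factor $\tilde\mu$, and $w\le\delta^2$. These two classes contribute at most $C\delta^{3(1-3\alpha)}$, with the additional factor $(\beta_m')^{300}b'_m$ in the case of $f_m$.

In any other tree with new end-points, the root momentum must have $(p,q)=0$ for large $y$, by (4.2). So there are exactly two new legs, namely $\pm k_y$ or $\pm k_{-y}$. By the description of the propagators above, these trees reproduce those with a virtual pair, with $2A^2$ in place of $2\mu$. The error in each propagator is $O(\delta^2)+o(1)$. Since $A^2+\tilde\mu=\mu$, we obtain for large $y$
$$\begin{aligned}|f_m(\tilde\zeta)-f_m(\zeta)|&\le\delta^{2.9}(\beta_m')^{300}b_m'&&\text{for all }m\ne y,\\|\rho_m(\tilde\zeta)-\rho_m(\zeta)|&\le\delta^{2.9}&&\text{for each fixed }m\le\infty.\end{aligned} \tag{4.3}$$
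The second bound proves the statement on $\Lambda_m$.

*The equation of the mode $y$.* We have $H_y=R_y/A-\rho_\infty$. Trees with at least four new end-points contribute $O(\delta^4)$ to $R_y$. Each of the others is a continuous function of $d_y$ plus $o(1)$. Using (4.3) for $\rho_\infty$, we get for large $y$
$$H_y(\tilde\zeta)=\chi(d_y)+O(\delta^{2.9}),$$
with $\chi$ continuous on $J_0$ and independent of $y$. The $d_y$ are dense in $J_0$, so Lemma 4 gives $|\chi|\le C\delta^2$. By the intermediate value theorem, $\lambda-d+\varepsilon\chi(d)=A^2$ at some point $d=\lambda-A^2+O(\varepsilon\delta^2)$. Choose $J$ to be a small interval around this point, on which the two sides differ by at most $\delta^3$.

*The components of $\mathcal T'_\lambda\tilde\zeta-\tilde\zeta$.* For each excited mode $m$, including $y$, the radicand differs from $\tilde z_m^2$ by $O(\delta^{2.9})$. In the norm this gives $O(\delta^{2.9-2\theta})=O(\delta^{2.85})$. The $\mu$-component is $\mu-A^2+z_y^2-\tilde\mu+O(\delta^{2.9})=O(\delta^{2.9})$. For $m\in\mathcal N'$ the component is
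$$\varepsilon G'_m(\Lambda_m(\tilde\zeta))\big(f_m(\tilde\zeta)-f_m(\zeta)\big)+\varepsilon\big(G'_m(\Lambda_m(\tilde\zeta))-G_m(\Lambda_m(\zeta))\big)f_m(\zeta),$$
where $G'_m$ is the cutoff function of level $j+1$. Divide by $(\beta_m')^2b'_m$. The first term becomes $O(\delta^{2.9})$ by (4.3). The second becomes $O(\beta_m^{198})$, which is $O(\delta^{2.9})$ outside a finite set of $m$ independent of $y$. On that finite set $G'_m=G_m$ for large $y$, by Lemma 5(i), and (4.3) again gives $O(\delta^{2.9})$.

Thus $\|\mathcal T'_\lambda\tilde\zeta-\tilde\zeta\|_{j+1}\le C\delta^{2.85}$, and the contraction property completes the proof. ∎

*Proof of Proposition 2.* We first record a measure estimate, valid at any level $j$. Let $\beta_*\le\delta_j^{2\theta}$. By Lemma 1, at most $C\delta_{j+1}^{-4\theta}$ indices have $\beta_\nu\ge\delta_{j+1}^{2\theta}$. By Lemma 1 and item 3 of Proposition 1, the $\lambda\in\mathcal I$ at which (H3) fails for some $\nu$ with $\beta_\nu\le\beta_*$ form a set of measure at most
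$$C\beta_*^{98}+C\delta_{j+1}^{2+4\theta}. \tag{4.4}$$

*Level $0$.* At the fixed point, $z_m^2=\lambda-m^2+O(\varepsilon)$ for $m\in\mathcal M$. Together with (3.4) this gives
$$\mu(\lambda)=(N-\tfrac14)(\bar\lambda-\lambda)+O(\varepsilon).$$
By continuity, $\mu(\lambda_*)=\delta_1^2$ at some $\lambda_*=\bar\lambda-\delta_1^2/(N-\frac14)+O(\varepsilon)$. Conditions (H1) and (H2) hold on the interval $|\lambda-\lambda_*|\le\delta_1^{2+3\theta}$.

If $m\in\mathcal N$ and $m\le|\varepsilon|^{-1/3}$, then $d_m=m^2$. On our interval, item 2 of Proposition 1 gives $|\Lambda_m|\ge1/C$ for a non-degenerate packet, and $|\Lambda_m|\ge|\varepsilon|^{2/7}/C$ for a degenerate one. In both cases (H3) holds for these $m$.

At level $0$ one has $\beta_m\le C/m$. Indeed, for large $m$, either $|\ell|_0\le\sqrt m/4$ and $|Q_\sigma(\ell,m)|\ge m/2$, or else $b(\ell)^\tau\le C/m$. By this and (2.6), all the other indices have $\beta_\nu\le\beta_*:=C|\varepsilon|^{1/3}$. The bound (4.4) is then less than $\delta_1^{2+3\theta}$, so (H3) holds at some point $\lambda_0$ of the interval.

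For $m\in\mathcal M$ we have $|z^0_m-a_m|\le C(|\varepsilon|+\delta_1^2)$. In the degenerate case (2.7) now follows from (3.4). In the non-degenerate case we use $|z^0_m|\le C|\varepsilon f_m|$ for $m\le|\varepsilon|^{-1/3}$, and (3.4) for larger $m$.

*From level $j$ to level $j+1$.* Take $J$ from Lemma 6 and any sufficiently large $y$ from Lemma 5(ii). Consider the interval
$$|\lambda-\lambda_j|\le\delta_{j+2}^{2+3\theta}=\delta^{2.49}.$$
On it (H1) holds, and Lemma 6 and Proposition 1 give
$$\|\zeta'(\lambda)-\tilde\zeta\|_{j+1}\le C\delta^{2.44}. \tag{4.5}$$
Since $\tilde\mu=\delta^{2.4}$, this implies (H2). It also bounds the $\ell^1$ distance between the $z$-components by $C\delta^{1.49}$. As $z^j_y\to0$, (2.8) follows.

It remains to impose (H3). We distinguish three classes of indices.

- Suppose $\beta'_\nu=\beta_\nu\ge\delta^{2\theta}$. These indices lie in a finite set independent of $y$, and at level $j$ they satisfy $|\Lambda_\nu|\ge\gamma_\nu+\delta^{2.2}$. By Lemmas 4 and 6 and (4.5), $\Lambda_\nu$ has changed by at most $C\delta^{2.44}$. So (H3) holds on the whole interval.
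- Suppose $\beta'_m>\beta_m$ and $\beta'_m\ge\delta^{2\theta}$. Lemma 5(ii) and item 2 of Proposition 1 give $|\Lambda_m|\ge\beta_m'/2\ge\gamma'_m+\delta^2$ on the whole interval.
- Suppose $\beta'_\nu<\delta^{2\theta}$. By (4.4), these indices exclude a set of measure at most $C\delta^{4.9}+C\delta^{2.52}$.

The excluded measure is less than $\delta^{2.49}$, so a suitable $\lambda_{j+1}$ exists. ∎

*Proof of Theorem 1.* Iterate Proposition 2. By (H3), each $(z^j,\mu_j)$ solves (2.4). By (2.8) and the bound $|z^{j+1}_{y_{j+1}}|\le2\delta_{j+1}$, the sequence $z^j$ converges in $\ell^1$ to some $z$, with $\|z-z^0\|_{\ell^1}\le C\delta_1$. By (H2), $\mu_j\to0$.

The trees with a virtual pair contribute $O(\mu_j)$ to $R_m$, and the sum of the others is continuous on the $\ell^1$ ball under consideration. Hence $z$ solves (2.1), and $U=V+W$ solves (1.3). The bound (1.5) follows from (2.7) and $\|W\|\le C|\varepsilon|$.

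There are infinitely many choices at each step, hence uncountably many sequences $(y_j)$. Suppose that two constructions agree up to level $j-1$ and then use modes $y_j\ne\hat y_j$. The limit of the first has $|z_{y_j}|\ge\delta_j/2$. By (2.8), the limit of the second has $|\hat z_{y_j}|\le C\delta_{j+1}<\delta_j/2$. Time translations and constant phases preserve the moduli of the Fourier coefficients, so they do not relate the two solutions. ∎

## 5. Extension of the results

Irrationality was used only to insert new modes. If a phase is allowed, the gauge symmetry supplies the parameter $\mu$ and no insertion is needed.

*Proof of Theorem 2.* Look for $u=\sqrt{\varepsilon/\Phi}\,e^{-4i\varepsilon\mu t}U(\omega t,x)$. This replaces $D$ by $D-4\varepsilon\mu$ in (1.3). Keep $\mathcal S$, the $d_m$ and the support of $g$ unchanged. Subtract $4\varepsilon\mu$ from the denominator of every non-zero propagator, including (2.2), and use no virtual pairs. The Q equation is then exactly (2.4), with the modified $R_m$.

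The propagators change by a factor between $1/2$ and $2$, and $\partial_\mu g=4\varepsilon g^2$. Hence they and their $\mu$-derivatives are bounded, and the corresponding differences satisfy (3.3). The proofs of Lemma 4, of Proposition 1 and of the first part of Proposition 2 therefore apply at level $0$, for every small $\varepsilon$.

We obtain a solution with $|\mu|\le\frac{11}{10}\delta_1^2$ which satisfies (2.7). At level $0$ the weight $1/b(k)=e^{(|n|+|m|)^\alpha}$ is submultiplicative. So the P equation gives $W=O(\varepsilon)$ in the weighted norm, and the theorem follows. ∎

The regularity of the solutions in Theorem 1 cannot be improved by a bootstrap argument. We are free to choose $y_j\ge\delta_j^{-j}$, and then $\sum_k|m|^{2s}|U_k|^2=\infty$ for every $s>0$.

The strongest natural statement would be that every packet continues to a *smooth*, exactly $2\pi/\omega$-periodic solution for *every* small $\varepsilon$ of the right sign. We have not proved this. Theorem 1 leaves out the countable set of rational $\varepsilon$ and gives only continuous solutions, while Theorem 2 gives smooth solutions for all $\varepsilon$ only up to a phase.
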